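\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cLOCC}{\overline{\mathrm{LOCC}}}

\title{Jump-Diffusion Quantum Trajectories\\ and the Closure of LOCC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
``LOCC'' is the class of quantum operations that distant parties can perform by measuring locally and exchanging classical messages. This class is not closed, and the elements of its closure have so far been described only as limits. We prove that, for any number of parties and any finite dimensions, the closure consists exactly of the operations produced by continuous local measurement with randomized classical feedback. This answers a question of Childs, Leung, Man\v{c}inska and Ozols. We then show that continuous time matters even for perfect state discrimination: an explicit set of orthogonal pure states in $\mathbb{C}^{20}\otimes\mathbb{C}^{20}$ can be discriminated without error in continuous time, but by no LOCC protocol, even with infinitely many rounds. Finally, both kinds of Belavkin noise are needed. One task cannot be performed without diffusion. Another cannot be performed without jumps if the feedback is a function of the measurement record.
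\end{abstract}

\section{Introduction}

Entanglement theory rests on one class of operations. Several parties, each holding a part of a quantum system, act on their own parts and exchange classical messages. What they can achieve in this way is called LOCC (see \cite{CLMOW}). A protocol proceeds in rounds. In each round one party measures and announces the result, and the next measurement may depend on everything announced so far.

This class is not closed. Fortescue and Lo \cite{FL} gave protocols that turn a three-qubit W state into an EPR pair with probability tending to one. Chitambar, Cui and Lo \cite{CCL} proved that the limit is not attained, even with infinitely many rounds, and a two-qubit example is given in \cite{CLMOW}. Since every experiment tolerates some error, the relevant object is the closure $\cLOCC$. An element of $\cLOCC$ is by definition a limit of protocols that may have nothing to do with one another, so it comes with no procedure that performs it.

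Necessary conditions for membership in $\cLOCC$ go back to \cite{Ben} and were developed in \cite{KKB}. Cohen \cite{Co1,Co2,Co3} showed that membership forces the existence of certain continuous paths of product operators. Childs, Leung, Man\v{c}inska and Ozols \cite{CLMO} asked for a continuous-time description of LOCC, and whether the optimal protocol for some task can be intrinsically continuous in time. A related question is whether orthogonal states that can be discriminated with arbitrarily small error can always be discriminated with no error. The answer is yes for complete product bases \cite{KKB} and in two further cases \cite{FLM}. To our knowledge the general case has remained open.

Continuous time is the natural setting of quantum trajectory theory, where a system is monitored in one of two ways \cite{BB}. We describe them through the Kraus operator $K_t$ accumulated up to time $t$.
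\begin{enumerate}
\item In homodyne detection the record is driven by a Brownian motion $W$, and
$$dK_t=LK_t\,dW_t-\tfrac12L^\star LK_t\,dt.$$
\item In photon counting the record is a counting process $N$ of intensity $\lambda$, and
$$dK_t=(C-I)K_{t-}\,dN_t-\tfrac{\lambda}{2}(C^\star C-I)K_{t-}\,dt.$$
\end{enumerate}
Pellegrini \cite{Pel} obtained the general combination of these two evolutions as a limit of repeated measurements. He viewed the measured system as a Markov chain, proved tightness, and identified the limit through the martingale problem for a jump-diffusion generator.

We apply this idea to all LOCC protocols at once. The measurements now vary arbitrarily along a sequence of protocols, so there is no single limit generator. What survives in the limit is a property common to all the generators: none of their terms involves two parties. This property characterizes the closure. We prove that $\cLOCC$ is exactly the set of operations implemented by local jump-diffusion equations with feedback (Theorem \ref{main}). We then exhibit orthogonal pure states that can be perfectly discriminated in continuous time but not in rounds (Theorem \ref{rounds}). Finally we show that neither the diffusion (Theorem \ref{nocount}) nor, for feedback computed from the record, the jumps (Theorem \ref{nohom}) can be dispensed with.

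Several ingredients come from earlier work. The decomposition of a single measurement into weak ones, and differential conditions for entanglement monotones, are due to Oreshkov and Brun \cite{OB1,OB2}. Di\'osi and Tilloy \cite{DT} built master equations from local monitoring and feedback. The duality between separately concave functions and martingales that move one coordinate at a time is due to Aumann and Hart \cite{AH}, and functions of this kind were used for LOCC in \cite{KTYI}. Our notion of feedback is the weak formulation of stochastic control \cite{ENJ}. Counting protocols with synchronized clocks appear as the limit of \cite{FL} and, classically, in \cite{BGPW}. The sources of the other tools are indicated where they are used.

The remainder of Section 1 describes discrete protocols as martingales.

In Section 2 we define continuous protocols, and we show through their generators that they never leave $\cLOCC$.

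In Section 3 we extract a continuous protocol from any convergent sequence of discrete ones, which completes the characterization.

In Section 4 we construct the three tasks that separate rounds, counting and homodyne detection.

\subsection{Discrete Protocols}

There are $J\geq2$ parties. Party $j$ has the input space $\mathcal{H}_j=\mathbb{C}^{d_j}$ and a finite-dimensional output space. We fix a finite set of outcomes. An \emph{instrument} is a family $\mathcal{E}=(\mathcal{E}_o)$ of completely positive maps, indexed by the outcomes, whose sum preserves the trace.

A \emph{finite protocol} is a finite rooted tree. At each inner node one party performs a measurement with finitely many Kraus operators and announces the result. At each leaf the parties make a \emph{final choice} $z=(o,\Lambda_1,\ldots,\Lambda_J)$: they declare the outcome $o$, and party $j$ applies the channel $\Lambda_j$ into its output space. The set $\cLOCC$ is the closure of the set of instruments obtained in this way. It is convex, because a public coin is a measurement. Allowing infinitely many rounds or results does not change the closure \cite{CLMOW}.

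\subsection{Local Chains}

Set
$$\mathcal{S}_j=\{X\geq0\text{ on }\mathcal{H}_j:\ \Tr X=d_j\},\qquad \mathcal{S}=\mathcal{S}_1\times\cdots\times\mathcal{S}_J,\qquad \mathbf{I}=(I,\ldots,I).$$
For $X\in\mathcal{S}$ we write $\hat X=X_1\otimes\cdots\otimes X_J$. The final choices on the spaces $\mathcal{H}_j$ form a compact set $\mathcal{Z}$. For $z=(o,\Lambda_1,\ldots,\Lambda_J)\in\mathcal{Z}$, let $\Gamma(X,z)$ be the family of maps whose entry $o$ is
$$\rho\mapsto(\Lambda_1\otimes\cdots\otimes\Lambda_J)\big(\hat X^{1/2}\rho\hat X^{1/2}\big)$$
and whose other entries vanish. The function $\Gamma$ is continuous.

A \emph{local chain} is an $\mathcal{S}$-valued martingale $(X(k))_{0\leq k\leq n}$ on a finite probability space, such that at each step only one coordinate may change, its index being determined by the past. The following description is standard.

\begin{pr}\label{chain}
The instruments of finite protocols are exactly the expectations $\E[\Gamma(X(n),Z)]$, where $X$ is a local chain with $X(0)=\mathbf{I}$ and $Z$ is a random final choice.
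\end{pr}

\begin{pf}
Let $K_j$ be the product of the Kraus operators applied by party $j$ on the way to a node. If the input is maximally mixed, this node is reached with probability $\prod_j\Tr[K_j^\star K_j]/d_j$. Put $X_j=d_jK_j^\star K_j/\Tr[K_j^\star K_j]$. The completeness relation of each measurement says that $X$ is a local chain. At a leaf, write $K_j=V_j(K_j^\star K_j)^{1/2}$. On the support of $X_j$, conjugation by the partial isometry $V_j$ agrees with a channel, which we absorb into $\Lambda_j$. This gives the formula.

Conversely, suppose that party $j$ has accumulated a multiple of $X_j^{1/2}$, and that the chain moves $X_j$ to $X_j^{(i)}$ with probability $\pi_i$. The operators $(\pi_iX_j^{(i)})^{1/2}X_j^{-1/2}$, with the inverse taken on the support, together with the projection on the kernel, form a measurement that performs this step.
\end{pf}

\section{Jump-Diffusion Models of LOCC}

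We now let all parties monitor their systems at the same time, each with its own detectors. The settings of the detectors may depend on the whole classical history.

\subsection{Continuous Protocols}

\begin{df}\label{cont}
A \emph{continuous protocol} with $m$ stages is given on a filtered probability space $(\Omega,(\mathcal{F}_t)_{0\leq t\leq m},Q)$, satisfying the usual conditions, by the following data.
\begin{enumerate}
\item Finitely many processes $W_{j,a}$, which together form a standard $(\mathcal{F}_t)$-Brownian motion.
\item On each stage $[k-1,k)$, finitely many counting processes $N_{j,b}$ with predictable intensities $\lambda_{j,b}$, no two of which jump together.
\item Predictable operators $H_j=H_j^\star$, $L_{j,a}$, $C_{j,b}$ on $\mathcal{H}_j$, such that $\Vert H_j\Vert$, $\Vert L_{j,a}\Vert^2$ and $\lambda_{j,b}(1+\Vert C_{j,b}\Vert^2)$ are almost surely locally integrable on each stage.
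\item An $\mathcal{F}_m$-measurable final choice $Z=(O,\Lambda_1,\ldots,\Lambda_J)$.
\end{enumerate}
Starting from $K_j(0)=I$, the operator $K_j$ solves on each stage
\begin{align}
dK_j={}&\sum_aL_{j,a}K_j(t-)\,dW_{j,a}+\sum_b(C_{j,b}-I)K_j(t-)\,dN_{j,b}\nonumber\\
&-\Big(iH_j+\frac12\sum_aL_{j,a}^\star L_{j,a}+\frac12\sum_b\lambda_{j,b}(C_{j,b}^\star C_{j,b}-I)\Big)K_j(t-)\,dt.\label{bel}
\end{align}
We require that $K_j(k)=\lim_{t\uparrow k}K_j(t)$ exist for $k=1,\ldots,m$, and that $K=K_1\otimes\cdots\otimes K_J$ satisfy $\E_Q[K(m)^\star K(m)]=I$. The protocol \emph{implements} the instrument
$$\mathcal{E}_o(\rho)=\E_Q\Big[\mathbf{1}_{O=o}\,(\Lambda_1\otimes\cdots\otimes\Lambda_J)\big(K(m)\rho K(m)^\star\big)\Big].$$
\end{df}

This is the linear form of the Belavkin equation \cite{BB}. When the input is $\rho$, the history up to time $t$ has the law $\Tr[K(t)\rho K(t)^\star]\,Q$, and the conditional state is proportional to $K(t)\rho K(t)^\star$. The strength of a measurement may diverge at the end of a stage, which is how a sharp measurement is completed.

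We call the protocol \emph{homodyne} if there is no $N_{j,b}$, and \emph{counting} if there is no $W_{j,a}$. The filtration may be larger than the one generated by the records $W$ and $N$, so the feedback is in general randomized. We call the protocol \emph{strong} if the intensities and operators are predictable for the filtration of the records. A detector with $L=0$ records pure noise, so strong protocols have public coins.

\textbf{Remark}: A measurement with Kraus operators $M_1,\ldots,M_n$ on $\mathcal{H}_j$ can be performed in one stage of a strong counting protocol. Take $n$ counters with $\lambda_{j,b}=1/(k-t)$ and $C_{j,b}=\sqrt n\,M_b$, and switch them off at the first click. A click occurs almost surely, each counter is first with probability $1/n$, and the drift in (\ref{bel}) vanishes.

\subsection{Product Martingales and Their Generators}

The next definition retains only the structure that discrete and continuous protocols have in common.

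\begin{df}
A \emph{product martingale} is a c\`adl\`ag process $(X(t))_{0\leq t\leq m}$, $m\leq\infty$, with values in $\mathcal{S}$ and $X(0)=\mathbf{I}$, such that $\hat X$ is a martingale and no two coordinates $X_i$, $X_j$ jump at the same time. It \emph{realizes} every instrument $\E[\Gamma(X(m),Z)]$, where $Z$ is a random final choice.
\end{df}

Taking partial traces shows that each $X_j$, and each $X_i\otimes X_j$ with $i\neq j$, is a martingale. The covariation of an entry of $X_i$ with an entry of $X_j$ is then a continuous local martingale of finite variation. Hence
\begin{equation}\label{orth}
[X_i,X_j]=0\qquad(i\neq j).
\end{equation}
We call $X$ \emph{purely discontinuous} if the continuous part of $[X,X]$ vanishes.

\begin{pr}\label{toprod}
The instrument of a continuous protocol is realized by a product martingale. For a counting protocol this martingale is purely discontinuous.
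\end{pr}

\begin{pf}
Put $A_j=K_j^\star K_j$ and $A=K^\star K$. On each stage, It\^o's formula gives
$$dA_j=\sum_aK_j^\star(L_{j,a}+L_{j,a}^\star)K_j\,dW_{j,a}+\sum_bK_j^\star(C_{j,b}^\star C_{j,b}-I)K_j\,(dN_{j,b}-\lambda_{j,b}\,dt),$$
with $K_j$ evaluated at $t-$. The noises of different parties have zero covariation, so $A$ is a positive local martingale on each stage. By Fatou's lemma it is a supermartingale on $[0,m]$. Since $\E_Q[A(m)]=I$, it is a martingale.

Let $Y=\Tr[A]/\prod_jd_j$ and $P=Y(m)\,Q$. Under $P$ the process $Y$ is almost surely bounded away from zero. Thus $X_j=d_jA_j/\Tr[A_j]$ is well defined and c\`adl\`ag, and it jumps only with the counters of party $j$. As $A$ vanishes where $Y$ does, $\hat X=A/Y$ is a $P$-martingale. Absorbing into $\Lambda_j$ the unitary factor in the polar decomposition of $K_j(m)$, we obtain $\mathcal{E}=\E_P[\Gamma(X(m),Z)]$. In a counting protocol, $X$ has finite variation on compact subsets of each stage, which gives the last assertion.
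\end{pf}

When the coefficients are Markovian, $X$ has a generator of the type found in \cite{Pel}:
$$\mathcal{A}u=\sum_{j=1}^J\Big(\frac12\sum_aD_j^2u(\sigma_{j,a},\sigma_{j,a})+\int\big[u(X+\mu)-u(X)-D_ju(\mu)\big]\Pi_j(X,d\mu)\Big).$$
Here $D_j$ differentiates in $X_j$, and $\Pi_j$ moves $X_j$ only. Every such generator is nonpositive on the \emph{separately concave} functions, that is, those concave in each $X_j$. We need this fact without Markov or smoothness assumptions.

\begin{pr}\label{super}
Let $u:\mathcal{S}\to\mathbb{R}$ be bounded and separately concave, and let $X$ be a product martingale.
\begin{enumerate}
\item If $u$ is continuous, then $u(X(t))$ is a supermartingale.
\item If $f$ is continuous and $f\leq u$, then $\E[f(X(m))]\leq u(\mathbf{I})$.
\end{enumerate}
\end{pr}

\begin{pf}
A bounded separately concave function is locally Lipschitz on the relative interior of $\mathcal{S}$. Let $\chi$ be a smooth probability density with compact support in this interior. For $0<\delta<1$ set
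$$u_\delta(X)=\int u\big((1-\delta)X+\delta X'\big)\chi(X')\,dX'.$$
This function is separately concave. A change of variables moves the dependence on $X$ into $\chi$, so $u_\delta$ extends smoothly to the affine hull of $\mathcal{S}$.

By (\ref{orth}), It\^o's formula contains no mixed second derivative. Thus $u_\delta(X(t))$ is the sum of a martingale and of
$$\frac12\sum_j\int_0^tD_j^2u_\delta\,d[X_j,X_j]^c+\sum_{t'\leq t}\Big(u_\delta(X(t'))-u_\delta(X(t'-))-Du_\delta(X(t'-))\,\Delta X(t')\Big).$$
Each jump moves one coordinate, so both terms are nonincreasing. Therefore $u_\delta(X(t))$ is a supermartingale.

If $u$ is continuous, then $u_\delta\to u$ uniformly, which proves the first assertion. For the second, uniform continuity of $f$ gives $u_\delta\geq f-o(1)$ uniformly. Moreover $u_\delta(\mathbf{I})\to u(\mathbf{I})$, because $\mathbf{I}$ is an interior point.
\end{pf}

\begin{pr}\label{inside}
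Every instrument realized by a product martingale belongs to $\cLOCC$.
\end{pr}

\begin{pf}
Let $\mathcal{E}=\E[\Gamma(X(m),Z)]$, and let $\ell$ be a real linear functional on families of maps. The function $f(X)=\max_{z\in\mathcal{Z}}\ell(\Gamma(X,z))$ is continuous. Let $u(X)$ be the supremum of the expected final value of $f$ over all local chains started at $X$. Then $u$ is bounded and $u\geq f$. It is separately concave, because a chain may begin with any split of one coordinate and continue with nearly optimal chains.

By Proposition \ref{chain}, $u(\mathbf{I})$ is the maximum of $\ell$ on $\cLOCC$. By Proposition \ref{super},
$$\ell(\mathcal{E})\leq\E[f(X(m))]\leq u(\mathbf{I}).$$
Since $\ell$ is arbitrary and $\cLOCC$ is closed and convex, it contains $\mathcal{E}$.
\end{pf}

\section{Convergence of Discrete Protocols}

We turn to the converse. We first pass to the limit along a sequence of local chains, and then recognize a solution of (\ref{bel}) in the limit. Write $|X|^2=\sum_j\Tr[X_j^2]$.

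\begin{pr}\label{limit}
Every $\mathcal{E}\in\cLOCC$ is realized by a continuous product martingale on $[0,\infty]$ whose quadratic variation is a Lipschitz function of time.
\end{pr}

\begin{pf}
Take local chains whose instruments converge to $\mathcal{E}$. A step with several branches is a succession of steps with two branches, so we may assume that all steps are binary.

Consider a step that moves $X_j$ to $X_j'$ or to $X_j''$. Replace it by a Brownian motion of unit speed on the segment $[X_j',X_j'']$, run until it reaches an endpoint, while the other coordinates stay fixed. The endpoints are reached with the correct probabilities. If $X_j'=X_j''$, the step is a coin toss and takes no time. The $n$-th chain becomes a continuous product martingale $X^n$ which is constant after a time $\tau_n$, with a final choice $Z_n$.

The process $|X^n(t)|^2-t\wedge\tau_n$ is a martingale. This and the Burkholder--Davis--Gundy inequality give
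$$\E[\tau_n]\leq\sum_jd_j^2,\qquad \E\big[|X^n(t)-X^n(t')|^4\big]\leq C\,|t-t'|^2,$$
with $C$ independent of $n$. Hence $(X^n,\tau_n,Z_n)$ is tight in $C([0,\infty);\mathcal{S})\times[0,\infty)\times\mathcal{Z}$. Let $(X,\tau,Z)$ be the limit in distribution of a subsequence. Then $X$ is constant after $\tau$, and $X(\infty)=X(\tau)$. Since $\Gamma(X(\tau),Z)$ is a bounded continuous function of the triple,
$$\E[\Gamma(X(\infty),Z)]=\lim_n\E[\Gamma(X^n(\tau_n),Z_n)]=\mathcal{E}.$$

Let $t'<t$, and let $\Phi\geq0$ be a bounded continuous function of the path up to time $t'$. The relations
$$\E\big[(\hat X^n(t)-\hat X^n(t'))\,\Phi(X^n)\big]=0,\qquad \E\big[(|X^n(t)|^2-|X^n(t')|^2-t+t')\,\Phi(X^n)\big]\leq0$$
pass to the limit. So $\hat X$ is a martingale and $|X(t)|^2-t$ is a supermartingale, for the natural filtration of $X$ and for its usual augmentation. By the Doob--Meyer decomposition, the trace of the quadratic variation of $X$ is $1$-Lipschitz. We adjoin $Z$ to the $\sigma$-algebra at time $\infty$.
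\end{pf}

The operators $X_j(t)$ may lose rank, and the coefficients of (\ref{bel}) blow up when they do. This can happen only a bounded number of times, and we start a new stage each time.

\begin{pr}\label{repr}
The instrument realized in Proposition \ref{limit} is implemented by a homodyne protocol with $m=1+\sum_j(d_j-1)$ stages, in which party $j$ has $d_j^2-1$ detectors.
\end{pr}

\begin{pf}
A nonnegative martingale that vanishes at a stopping time vanishes afterwards. Hence, after a stopping time $S$, the support of $X_j$ is contained in that of $X_j(S)$.

Put $S_0=0$. If $S_{k-1}<\infty$, let $\mu_k(t)$, for $t\geq S_{k-1}$, be the least eigenvalue of the operators $X_j(t)$ restricted to the supports of the $X_j(S_{k-1})$. Let $S_k$ be the first zero of $\mu_k$. We put $S_k=\infty$ if there is no zero or if $S_{k-1}=\infty$. The sum of the ranks drops at each finite $S_k$, so $S_m=\infty$. The function
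$$c_k(t)=t-S_{k-1}+\max_{S_{k-1}\leq t'\leq t}\mu_k(t')^{-1}-\mu_k(S_{k-1})^{-1}$$
is an adapted increasing homeomorphism from $[S_{k-1},S_k)$ onto $[0,\infty)$, and its inverse is $1$-Lipschitz. For $0\leq t<1$ set $\theta(k-1+t)=c_k^{-1}(t/(1-t))$, or $\infty$ if $S_{k-1}=\infty$. Set $\theta(m)=\infty$.

Then $\theta$ is a continuous nondecreasing family of stopping times. We replace $X$ by $X\circ\theta$ and change the filtration accordingly. This gives a continuous product martingale on $[0,m]$ with the same terminal value. On each stage the supports are constant and the quadratic variation is locally Lipschitz.

Use real coordinates on the affine hull of $\mathcal{S}$, with $d_j^2-1$ coordinates for party $j$. By (\ref{orth}), the density of the quadratic variation is block diagonal, and so is its predictable positive square root $\sigma$. Adjoin an independent Brownian motion $B$, and put
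$$W=\int\sigma^+\,dX+\int(1-\sigma^+\sigma)\,dB,$$
where ${}^+$ denotes the pseudo-inverse. By L\'evy's theorem $W$ is a standard Brownian motion, and $dX=\sigma\,dW$. In particular $X_j$ is driven only by its own block $(W_{j,a})_a$.

Let $K_j=X_j^{1/2}$. On a stage, the projection $\Pi$ on the support of $X_j$ is constant, and $K_j=(X_j+I-\Pi)^{1/2}-(I-\Pi)$ is a smooth function of a positive definite matrix. Thus
$$dK_j=\sum_aB_a\,dW_{j,a}+F\,dt,$$
where $B_a$ and $F$ are self-adjoint, supported in $\Pi$ and locally bounded. Put $L_a=B_aK_j^+$ and $G=FK_j^+$, so that $dK_j=\sum_aL_aK_j\,dW_{j,a}+GK_j\,dt$. Since $K_j^2$ is a martingale, its drift vanishes:
$$K_j\Big(G+G^\star+\sum_aL_a^\star L_a\Big)K_j=0.$$
The bracket is supported in $\Pi$, so it is zero. Therefore $G=-iH-\frac12\sum_aL_a^\star L_a$ with $H$ self-adjoint, which is equation (\ref{bel}). Finally $K_j$ is continuous on $[0,m]$ and $\E[K(m)^\star K(m)]=\E[\hat X(m)]=I$.
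\end{pf}

We can now state the characterization of the closure.

\begin{thm}\label{main}
For any number of parties, any finite dimensions and any instrument $\mathcal{E}$ with finitely many outcomes, the following are equivalent.
\begin{enumerate}
\item $\mathcal{E}$ belongs to $\cLOCC$.
\item $\mathcal{E}$ is realized by a product martingale with continuous paths.
\item $\mathcal{E}$ is implemented by a homodyne protocol with $1+\sum_j(d_j-1)$ stages.
\item $\mathcal{E}$ is implemented by a continuous protocol.
\item $\mathcal{E}$ is realized by a product martingale.
\end{enumerate}
\end{thm}

\begin{pf}
Propositions \ref{limit} and \ref{repr} show that 1 implies 2 and 3. Clearly 3 implies 4, and 2 implies 5. Proposition \ref{toprod} shows that 4 implies 5, and Proposition \ref{inside} that 5 implies 1.
\end{pf}

\section{Tasks That Require Continuous Time}

By Theorem \ref{main} and compactness, the optimal LOCC value of any continuous figure of merit is attained by a continuous protocol. We now show that simpler protocols may fail to attain it. The first two examples are discrimination problems for two parties, Alice and Bob, and they share one construction.

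\subsection{A Family of Discrimination Problems}

Fix a set of orthogonal pure states. An operator $A\geq0$ \emph{preserves orthogonality} if $\langle\psi,A\psi'\rangle=0$ for any two distinct states of the set. A product martingale is \emph{separating} if, almost surely, $\langle\psi,\hat X(m)\psi\rangle>0$ for at most one state $\psi$ of the set. In that case $\hat X(m)$ preserves orthogonality by the Cauchy--Schwarz inequality, and so does every $\hat X(t)$ by the martingale property. A product martingale that realizes an error-free discrimination is separating.

A \emph{protocol in rounds} is one fixed protocol with finitely or infinitely many rounds, as in the class LOCC of \cite{CLMOW}. It discriminates perfectly if its error probability after $n$ rounds tends to zero. As in Proposition \ref{chain}, it defines a product martingale on $[0,1]$ that changes only at the times $1-2^{-n}$, with $X(1)$ defined as the limit. If the discrimination is perfect, this martingale is separating. Indeed, for $\psi\neq\psi'$, the expectation of $\min(\langle\psi,\hat X\psi\rangle,\langle\psi',\hat X\psi'\rangle)$ after $n$ rounds is at most the sum of the error probabilities on these two inputs.

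Our construction forces a separating martingale to satisfy prescribed bilinear equations. Give each party a finite set of \emph{levels} containing $0$ and $1$. Let $x=(x_l)$ and $y=(y_l)$ be \emph{weights} on the levels of Alice and of Bob. Fix nonzero real bilinear forms
$$\beta_c(x,y)=\sum_{l,l'}\beta_c^{ll'}x_ly_{l'},\qquad c=1,\ldots,r,$$
which vanish when all the weights equal $1$.

The space of each party is $\mathcal{K}\oplus\mathcal{M}\oplus\mathcal{K}'$, with the following orthonormal basis. The space $\mathcal{M}$ has the vectors $|l,c\rangle$, of level $l$, for all levels $l$ and $1\leq c\leq r$. The space $\mathcal{K}$ has two vectors $e_1,e_2$ of level $0$, and $\mathcal{K}'$ has two vectors $e_1',e_2'$ of level $1$. Let $D(x)$ be the diagonal operator equal to $x_l$ on level $l$.

Let $\mathcal{B}_1$ be the standard basis of $\mathcal{K}\oplus\mathcal{M}$. Let $\mathcal{B}_2$ be the basis obtained from it by a discrete Fourier transform within each level. Define $\mathcal{B}_1',\mathcal{B}_2'$ in the same way for $\mathcal{M}\oplus\mathcal{K}'$. The set of states consists of the four families
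\begin{align*}
\mathcal{T}_1&=\{e_i\otimes f:\ f\in\mathcal{B}_i,\ i=1,2\},&\mathcal{T}_2&=\{f\otimes e_i':\ f\in\mathcal{B}_i,\ i=1,2\},\\
\mathcal{T}_3&=\{e_i'\otimes f:\ f\in\mathcal{B}_i',\ i=1,2\},&\mathcal{T}_4&=\{f\otimes e_i:\ f\in\mathcal{B}_i',\ i=1,2\},
\end{align*}
and, after normalization, of the $2r$ vectors
$$\phi_c=\sum_{l,l'}|l,c\rangle\otimes|l',c\rangle,\qquad\phi_c'=\sum_{l,l'}\beta_c^{ll'}\,|l,c\rangle\otimes|l',c\rangle.$$
The four families surround $\mathcal{M}\otimes\mathcal{M}$ like the domino states of \cite{Ben}. We have
\begin{equation}\label{form}
\langle\phi_c,D(x)\otimes D(y)\,\phi_c'\rangle=\beta_c(x,y),
\end{equation}
so all these states are orthogonal. For a positive operator $A$ of one party, let $\kappa(A)$ be the least of its diagonal entries at $e_1,e_2,e_1',e_2'$.

\begin{lem}\label{tiles}
\begin{enumerate}
\item Let $A,B\geq0$, with $A\otimes B$ preserving orthogonality and $\kappa(B)>0$. Then $A=D(x)$ for some $x$. The same holds with the parties exchanged.
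\item Let $x,y\geq0$, with $\beta_c(x,y)=0$ for all $c$ and $x_0x_1y_0y_1=0$. After $D(x)^{1/2}\otimes D(y)^{1/2}$ has been applied, the remaining states can be perfectly discriminated by at most six local measurements, which depend measurably on $(x,y)$.
\end{enumerate}
\end{lem}

\begin{pf}
1. Orthogonality within $\mathcal{T}_2$ shows that the compression of $A$ to $\mathcal{K}\oplus\mathcal{M}$ is diagonal in both $\mathcal{B}_1$ and $\mathcal{B}_2$. A standard vector and a Fourier vector of the same level are never orthogonal, so this compression is scalar on each level. The family $\mathcal{T}_4$ gives the same conclusion on $\mathcal{M}\oplus\mathcal{K}'$. Thus $A$ agrees with some $D(x)$, except possibly in the block between $\mathcal{K}$ and $\mathcal{K}'$.

If $x_0x_1=0$, this block vanishes by positivity. Otherwise $\kappa(A)>0$, and the same argument applies to $B$, using $\mathcal{T}_1$ and $\mathcal{T}_3$. Then $g=|0,1\rangle$ satisfies $\langle g,Bg\rangle=\langle e_1,Be_1\rangle>0$. The vector $e_i\otimes g$ lies in the span of $\mathcal{T}_1$, and $e_k'\otimes g$ lies in that of $\mathcal{T}_3$. Hence $\langle e_i,Ae_k'\rangle=0$. The argument with the parties exchanged is the same.

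2. The states of the four families are eigenvectors of $D(x)\otimes D(y)$. One family is annihilated: $\mathcal{T}_1$ if $x_0=0$, $\mathcal{T}_2$ if $y_1=0$, $\mathcal{T}_3$ if $x_1=0$, and $\mathcal{T}_4$ if $y_0=0$.

When $\mathcal{T}_1$ is excluded, Bob can test for $\mathcal{T}_4$ without disturbing any state, by measuring the projection on $\mathcal{K}$. When $\mathcal{T}_4$ is excluded, Alice can test for $\mathcal{T}_3$ with $\mathcal{K}'$. When $\mathcal{T}_3$ is excluded, Bob can test for $\mathcal{T}_2$ with $\mathcal{K}'$. When $\mathcal{T}_2$ is excluded, Alice can test for $\mathcal{T}_1$ with $\mathcal{K}$. Three steps along this cycle either identify a family or exclude all four.

Within a family, one party measures $i$ and the other measures in $\mathcal{B}_i$ or $\mathcal{B}_i'$. If all four families are excluded, Alice measures $c$. At most two pure states remain, and they are orthogonal by (\ref{form}). Two orthogonal pure states are perfectly discriminated by a measurement in a suitable basis of Alice, followed by one of Bob \cite{WSHV}. Suitability of the bases is a closed condition on a compact set, so they can be selected measurably.
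\end{pf}

Let $X$ be a separating product martingale for this set. The states $e_1\otimes e_1$ and $e_1'\otimes e_1'$ both belong to the set, so $\kappa(X_1(m))\kappa(X_2(m))=0$. For $0<\delta<1$, the stopping time
$$T_\delta=\inf\{t:\ \min(\kappa(X_1(t)),\kappa(X_2(t)))\leq\delta\}$$
therefore satisfies $0<T_\delta\leq m$.

\begin{lem}\label{variety}
On $[0,T_\delta]$ we have $X_1=D(x)$, $X_2=D(y)$, and $\beta_c(x,y)=0$ for all $c$.
\end{lem}

\begin{pf}
Before $T_\delta$, the first part of Lemma \ref{tiles} applies to both parties. At $T_\delta$ one of the two coordinates does not jump. It therefore still has the required form, with $\kappa\geq\delta$, and the lemma applies to the other coordinate. The equations follow from (\ref{form}).
\end{pf}

\subsection{Rounds Do Not Suffice}

We use the levels $0,1,2,3$ and the four forms
\begin{equation}\label{cubic}
x_ky_{l+2}-2x_{k+1}y_{l+1}+x_{k+2}y_l,\qquad k,l\in\{0,1\}.
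\end{equation}
They tie a quantity that depends only on Alice to one that depends only on Bob. For $x_0=1$ define the \emph{clock}
$$s(x)=x_1-\Big(\frac{x_3-3x_1x_2+2x_1^3}{2}\Big)^{1/3},$$
with the real cube root. For $x_0>0$ put $s(x)=s(x/x_0)$. This function is continuous.

\begin{lem}\label{clock}
Let $x,y\geq0$, with $x_0=y_0=1$, annihilate the forms (\ref{cubic}). Then $s(x)=s(y)$ and $0\leq s(x)\leq2\min(x_1,y_1)$. If moreover $x_2=x_1^2$, then $s(x)=x_1$.
\end{lem}

\begin{pf}
Three of the equations read
$$x_2+y_2=2x_1y_1,\qquad y_3=2x_1y_2-x_2y_1,\qquad x_3=2x_2y_1-x_1y_2.$$
Substituting them into the fourth gives $(x_2-x_1^2)(y_2-y_1^2)=0$. Suppose that $y_2=y_1^2$, and put $s=y_1$, $\alpha=x_1-y_1$. The three equations give
$$y_l=s^l,\qquad x_l=s^l+\alpha\,l\,s^{l-1}.$$
Then $x_3-3x_1x_2+2x_1^3=2\alpha^3$, so $s(x)=s(y)=s$. If $s>0$, the inequality $x_2\geq0$ gives $\alpha\geq-s/2$, that is, $x_1\geq s/2$. Finally $x_1^2-x_2=\alpha^2$, which gives the last assertion. In the case $x_2=x_1^2$ the roles of $x$ and $y$ are exchanged, and $s=x_1$.
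\end{pf}

If $P$ is the underlying probability of $X$, let $P^0$ be the law of the history when the input is $e_1\otimes e_1$:
$$P^0=\langle e_1\otimes e_1,\hat X(m)\,e_1\otimes e_1\rangle\,P.$$

\begin{pr}\label{runs}
Suppose that the forms $\beta_c$ include (\ref{cubic}), and let $X$ be separating. Then, $P^0$-almost surely, the process $s_t=s(x(t))=s(y(t))$ is defined and continuous on every interval $[0,T_\delta]$. It satisfies $s_0=1$, and $s_{T_\delta}\to0$ as $\delta\to0$.
\end{pr}

\begin{pf}
Under $P^0$, the density process of $P^0$ is almost surely bounded away from zero. On $[0,T_\delta]$ this process is $x_0y_0$, and all weights are bounded. So $x_0$ and $y_0$ have a positive lower bound, which depends on the path but not on $\delta$. By Lemmas \ref{variety} and \ref{clock}, $s(x)=s(y)$. At any time one of $x$, $y$ does not jump, so $s_t$ is continuous. For small $\delta$ we must have $\min(x_1,y_1)\leq\delta$ at time $T_\delta$. Lemma \ref{clock} then gives $s_{T_\delta}=O(\delta)$.
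\end{pf}

\begin{thm}\label{rounds}
The forms (\ref{cubic}) define a set of $152$ orthogonal pure states in $\mathbb{C}^{20}\otimes\mathbb{C}^{20}$ with the following properties.
\begin{enumerate}
\item A strong counting protocol discriminates the states perfectly. Hence finite protocols discriminate them with arbitrarily small error.
\item No protocol in rounds, finite or infinite, discriminates them perfectly.
\end{enumerate}
\end{thm}

\begin{pf}
Here $\dim\mathcal{M}=16$. Each family has $36$ states, and there are $8$ further states.

For a protocol in rounds, $s_t$ is constant between the times $1-2^{-n}$. If it is also continuous, it is identically $1$. By Proposition \ref{runs} the martingale is not separating, which proves the second assertion.

For the first assertion, let $w_l$ be the fraction of basis vectors of level $l$, and let $w(s)=\sum_lw_ls^l$. During the first stage put $s=1-t$. Each party runs one counter, with intensity $\lambda=w'(s)/w(s)$ and with the diagonal operator $C$ whose square equals $l/(s\lambda)$ on level $l$. Both counters are switched off at the first click. By (\ref{bel}), Alice's operator is $K_1=D(x)^{1/2}$, where
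\begin{equation}\label{count}
x_l=\frac{s^l}{w(s)}\ \text{ before the first click},\qquad x_l=\frac{l\,s^{l-1}}{w'(s)}\ \text{ at her own click},
\end{equation}
and the same formulas hold for Bob. These weights are bounded, so $K^\star K$ is a martingale.

The forms (\ref{cubic}) vanish at all times, because the second differences of the sequences $1$ and $l$ are zero. At the end of the stage we have $x_0=0$ if Alice clicked, $y_0=0$ if Bob clicked, and $x_1=0$ if nobody did. The second part of Lemma \ref{tiles} then completes the discrimination, with one counting stage for each measurement. By Theorem \ref{main}, the resulting measurement belongs to $\cLOCC$.
\end{pf}

\subsection{Counting Does Not Suffice}

We add equations that force Alice to follow a diffusion while the clock runs. The idea that four moments suffice to exclude jumps is borrowed from Weso{\l}owski's characterization of Brownian motion \cite{Wes}.

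\begin{thm}\label{nocount}
There is a set of orthogonal pure states of a finite-dimensional bipartite system that a strong continuous protocol discriminates perfectly, but for which no separating product martingale is purely discontinuous. In particular, no counting protocol discriminates these states perfectly.
\end{thm}

\begin{pf}
\emph{The equations.} The weights of an element of $\mathcal{S}$ are normalized by the trace. On such weights, a function that is affine in $x$ and affine in $y$ coincides with a bilinear form, so we may impose equations of this kind.

Give Alice five further levels, with weights $v_0,\ldots,v_4$. Write $\xi=(x_0,\ldots,x_3,v_0,\ldots,v_4)$ and $\eta=(y_0,\ldots,y_3)$, and call these the \emph{main} weights. Let $\mathcal{R}$ consist of the five polynomials
$$x_0x_2-x_1^2,\qquad x_0v_{k-1}v_{k+1}-x_1v_k^2\quad(k=1,2,3),\qquad x_0^3v_0v_4-x_1^3v_1v_3.$$
Write each of them as $R=\sum_UR_U\xi^U$, where $U$ runs over the words of length at most $5$ in the nine indices of $\xi$, and $\xi^U$ is the corresponding monomial.

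For each nonempty word $U$ and each $l\in\{0,\ldots,3\}$, introduce a variable $a_{U,l}$ for Alice and a variable $b_{U,l}$ for Bob. Each variable is encoded by two new levels: it is the difference of their weights divided by $2\varepsilon$, where $\varepsilon>0$ is chosen below. Put $b_{\emptyset,l}=\eta_l-1$. We impose the vanishing of (\ref{cubic}), together with
\begin{equation}\label{eqs}
\sum_{k=0}^4v_k=5x_0,\qquad\xi_k\,b_{U,l}=a_{Uk,l}+b_{Uk,l},\qquad\sum_UR_U\,b_{U,l}=0,
\end{equation}
for all $l$, all $R\in\mathcal{R}$ and all words $Uk$ of length at most $5$. These equations hold when all weights equal $1$, so they define a set of states.

\emph{A protocol.} For each party, let $w_l$ be the fraction of level $l$ among the basis vectors of the main levels, where Alice's five further levels are counted with level $0$. Define $x_0,\ldots,x_3$ and $\eta$ by the counting processes of (\ref{count}), each party using its own polynomial $w$. Let $W$ be an independent Brownian motion. Let $\zeta$ be the solution, with values in the probability vectors, of
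$$d\zeta_k=\zeta_k\Big(k-\sum_ii\,\zeta_i\Big)(1-t)^{-1/2}\,dW,\qquad\zeta_k(0)=\tfrac15,\qquad k=0,\ldots,4,$$
stopped at the first click. Put $v_k=5x_0\zeta_k$. By It\^o's formula, the second difference of $\log\zeta_k$ in $k$ equals $\log(1-t)=\log s$. Hence all polynomials of $\mathcal{R}$ vanish before the first click.

Now set
$$b_{U,l}=\int\xi^U(t-)\,d\eta_l,\qquad a_{Uk,l}=\int b_{U,l}(t-)\,d\xi_k.$$
Integration by parts gives the second equation of (\ref{eqs}). The third holds because $\int R(\xi(t-))\,d\eta_l=0$. The total variation of $\eta$ is bounded by a constant. So the $b$'s are bounded, and by (\ref{eqs}) so are the $a$'s, with bounds independent of $\varepsilon$. Choose $\varepsilon$ so that the numbers $1\pm\varepsilon a_{U,l}$ and $1\pm\varepsilon b_{U,l}$ are at least $1/2$, and take them as the weights of the new levels.

All the weights are then normalized bounded martingales, and they are positive on $[0,1)$ before the first click. Alice's weights are stochastic integrals with respect to $W$ and her compensated counter, and Bob's with respect to his compensated counter. Dividing the integrands by the weights, we see that $D(x)^{1/2}$ and $D(y)^{1/2}$ solve (\ref{bel}) with diagonal operators $L$ and $C$. The protocol ends as in Theorem \ref{rounds}.

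\emph{The constraint on any separating martingale.} Let $X$ be separating, and stop it at $T_\delta$. By Lemma \ref{variety} the equations (\ref{eqs}) hold. By (\ref{orth}) and integration by parts,
$$a_{Uk,l}-\int b_{U,l}(t-)\,d\xi_k=\int\xi_k(t-)\,db_{U,l}-b_{Uk,l}.$$
The left side is an integral with respect to Alice's weights, and the right side is an integral with respect to Bob's. By (\ref{orth}) this martingale has zero quadratic variation, so it vanishes. By induction, $b_{U,l}=\int\xi^U(t-)\,d\eta_l$. Therefore
\begin{equation}\label{frozen}
\int R(\xi(t-))\,d\eta_l=0\quad\text{on }[0,T_\delta],\qquad R\in\mathcal{R}.
\end{equation}

From now on we work under $P^0$, where (\ref{frozen}) remains valid. For $1/2\leq s\leq1$ let $S_s=\inf\{t:s_t<s\}$. By Proposition \ref{runs}, the clock equals $s$ at time $S_s$, and $S_s<T_\delta$ for small $\delta$.

Suppose that $R(\xi(S_s))\neq0$. By right-continuity, $|R(\xi)|$ stays above half of its value at $S_s$ until a strictly later stopping time. By (\ref{frozen}), $\eta$ is constant in the meantime, and so is the clock. This contradicts the definition of $S_s$. Hence all polynomials of $\mathcal{R}$ vanish at $S_s$, and Lemma \ref{clock} gives $x_1/x_0=s$ there.

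Put $\zeta_k=v_k/(5x_0)$, which is a probability vector by (\ref{eqs}). At time $S_s$ it satisfies
\begin{equation}\label{curve}
\zeta_{k-1}\zeta_{k+1}=s\,\zeta_k^2\quad(k=1,2,3),\qquad\zeta_0\zeta_4=s^3\zeta_1\zeta_3.
\end{equation}
If one of $\zeta_1,\zeta_2,\zeta_3$ vanishes, then all three do, and $\zeta_0\zeta_4=0$. Otherwise all entries are positive. In both cases $\zeta=\gamma(\varphi,s)$ for a unique $\varphi\in[0,\pi/2]$, where
$$\gamma_k(\varphi,s)=n(\varphi,s)\,\cos^{4-k}\varphi\,\sin^k\varphi\;s^{k^2/2}$$
and $n$ is the normalizing factor. For $1/2\leq s\leq1$, the factor $n$ is bounded above and below, and $\gamma$ is Lipschitz.

The process $v_ky_0$ is a $P$-martingale, and it vanishes whenever $x_0y_0$ does. So $\zeta$, stopped at $T_\delta$, is a bounded $P^0$-martingale. Letting $\delta\to0$, the same holds for $\zeta$ stopped at $S_{1/2}$.

\emph{Absence of jumps.} Let $1\geq s>s'\geq1/2$, and write $\zeta(S_s)=\gamma(\varphi,s)$ and $\zeta(S_{s'})=\gamma(\varphi',s')$. Consider the linear form
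$$h(\zeta)=\sum_{k=0}^4\binom4k(-\sin\varphi)^{4-k}(\cos\varphi)^k\,(s')^{-k^2/2}\,\zeta_k,$$
whose coefficients are known at time $S_s$. We have $h(\zeta(S_{s'}))=n(\varphi',s')\sin^4(\varphi'-\varphi)$. On the other hand,
$$h(\zeta(S_s))=n(\varphi,s)(\sin\varphi\cos\varphi)^4\sum_{k=0}^4\binom4k(-1)^k(s/s')^{k^2/2}=O\big((s-s')^2\big),$$
because the fourth differences of $1$ and $k^2$ vanish. The martingale property gives $\E^0[|\varphi'-\varphi|^4]=O((s-s')^2)$. By Doob's inequality,
$$\E^0\Big[\sup_{S_s\leq t\leq S_{s'}}|\zeta(t)-\zeta(S_s)|^4\Big]=O\big((s-s')^2\big).$$
Sum this estimate over a partition of $[1/2,1]$ whose mesh tends to zero. It follows that $\zeta$ has no jump in $(S_1,S_{1/2}]$.

If $X$ were purely discontinuous, the martingale $\zeta$ would have no quadratic variation on $[S_1,S_{1/2}]$, so it would be constant there. Equation (\ref{curve}) at $s=1$ and at $s=1/2$ would then give $\zeta_2(S_1)=0$ almost surely. This is impossible, since $\E^0[\zeta_2(S_1)]=1/5$.
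\end{pf}

\subsection{Homodyne Feedback Does Not Suffice}

Theorem \ref{main} provides a homodyne protocol for every element of $\cLOCC$, with randomized feedback. We show that such a protocol cannot always be strong. The obstruction is the following theorem of Tsirelson \cite{Ts}, in the form proved by Barlow, \'Emery, Knight, Song and Yor \cite{BEKSY}.

\medskip
\noindent\textit{Let $n_1,n_2,n_3$ be unit vectors of the plane with sum zero. In the natural filtration of a finite-dimensional Brownian motion, every martingale that starts at $0$ and takes its values in the union of the three half-lines $\mathbb{R}_+n_j$ is identically zero.}
\medskip

Our task is the limit of the protocols of Fortescue and Lo. Each of three parties holds a qubit and runs a counter of intensity $1$ with $C=(1-t)^{-1/2}|0\rangle\langle0|$, until the first click. The outcome is the index of the party that clicks, or $0$ if nobody clicks before time $1$. With $k_t=|0\rangle\langle0|\sqrt{1-t}+|1\rangle\langle1|$, equation (\ref{bel}) gives
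\begin{equation}\label{W}
\mathcal{E}_1(\rho)=\int_0^1\big(|0\rangle\langle0|\otimes k_t\otimes k_t\big)\,\rho\,\big(|0\rangle\langle0|\otimes k_t\otimes k_t\big)\,dt.
\end{equation}
The maps $\mathcal{E}_2$ and $\mathcal{E}_3$ are obtained by permuting the parties, and $\mathcal{E}_0$ is conjugation by $|111\rangle\langle111|$. This instrument turns the W state into an EPR pair with probability one.

\begin{thm}\label{nohom}
The instrument (\ref{W}) is implemented by a strong counting protocol, but by no strong homodyne protocol.
\end{thm}

\begin{pf}
The counting protocol has just been described. Consider a strong homodyne protocol that implements $\mathcal{E}$. Let $f_1=|100\rangle$, $f_2=|010\rangle$, $f_3=|001\rangle$, and put $u_j(t)=\Vert K(t)f_j\Vert^2$. These are continuous $Q$-martingales in the filtration of the Brownian records, and they start at $1$.

The map $\mathcal{E}_1$ annihilates the state $f_1$. It sends each of the pure states $f_2$, $f_3$ and $f_2+f_3$ to a multiple of itself. So on the event $O=1$, almost surely, every Kraus operator of the total evolution annihilates $f_1$ and multiplies $f_2$ and $f_3$ by the same scalar. Hence $u_1(m)=0$ and $u_2(m)=u_3(m)$. The outcomes $2$ and $3$ are symmetric, and for the outcome $0$ all the $u_j(m)$ vanish.

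Let $g$ be the symmetric function on $\mathbb{R}_+^3$ defined by $g(0)=0$ and
$$g(u)=\frac{(u_1-u_2)(u_1-u_3)}{u_1}\qquad\text{when }u_1=\max_ju_j>0.$$
Up to its sign and a linear term, this is a monotone introduced in \cite{CCL}. It is continuous, nonnegative and homogeneous of degree one. It vanishes exactly when the two largest entries are equal.

The function $g$ is convex in each variable. Indeed, let $u_2\geq u_3$. As a function of $u_1$, it is affine and nonincreasing on $[0,u_2]$, zero at $u_2$, and equal to $u_1-u_2-u_3+u_2u_3/u_1$ beyond $u_2$. For $X\in\mathcal{S}$, write $\alpha_j$ and $\alpha_j'$ for the diagonal entries of $X_j$ at $|0\rangle$ and $|1\rangle$. When the $\alpha_j$ are positive,
$$g\big((\langle f_j,\hat Xf_j\rangle)_j\big)=\alpha_1\alpha_2\alpha_3\;g\Big(\frac{\alpha_1'}{\alpha_1},\frac{\alpha_2'}{\alpha_2},\frac{\alpha_3'}{\alpha_3}\Big).$$
The perspective of a convex function is convex. By continuity, the left side is therefore separately convex on all of $\mathcal{S}$.

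By Propositions \ref{toprod} and \ref{super} and by homogeneity, $g(u(t))$ is a $Q$-submartingale. It is nonnegative and vanishes at time $m$, so it vanishes identically. Thus the two largest entries of $u(t)$ are always equal. It follows that the martingale
$$-\sum_ju_jn_j=\sum_j\big(\max_iu_i-u_j\big)\,n_j$$
takes its values in the three half-lines. By the theorem quoted above, it is zero. So $u_1=u_2=u_3$ at time $m$. One of these three numbers is zero, hence all are, which contradicts $\E_Q[u_1(m)]=1$.
\end{pf}

We end with two remarks.

The first is about the place of $\cLOCC$ among the separable instruments. If simultaneous jumps are allowed in the definition of a product martingale, a single jump realizes any separable instrument. By Theorem \ref{main}, a separable instrument lies in $\cLOCC$ exactly when its product operators can be reached by a \emph{continuous} martingale of product operators. The continuous paths of \cite{Co1,Co3} thus give a necessary and sufficient condition once they are required to form a martingale.

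The second is about what remains open. Theorem \ref{main} uses randomized feedback, and Theorem \ref{nohom} shows that this is unavoidable for homodyne protocols. Theorems \ref{nocount} and \ref{nohom} together show that a class of strong protocols can exhaust $\cLOCC$ only if it contains both terms of the jump-diffusion equation. We do not know whether strong jump-diffusion protocols do exhaust it.

\begin{thebibliography}{99}

\bibitem{AH} R.~J. Aumann and S. Hart. Bi-convexity and bi-martingales. \emph{Israel J. Math.} 54 (1986), 159--180.

\bibitem{BB} A. Barchielli and V.~P. Belavkin. Measurements continuous in time and a posteriori states in quantum mechanics. \emph{J. Phys. A} 24 (1991), 1495--1514.

\bibitem{BEKSY} M.~T. Barlow, M. \'Emery, F.~B. Knight, S. Song and M. Yor. Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non browniennes. \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686 (1998), 264--305.

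\bibitem{Ben} C.~H. Bennett, D.~P. DiVincenzo, C.~A. Fuchs, T. Mor, E. Rains, P.~W. Shor, J.~A. Smolin and W.~K. Wootters. Quantum nonlocality without entanglement. \emph{Phys. Rev. A} 59 (1999), 1070--1091.

\bibitem{BGPW} M. Braverman, A. Garg, D. Pankratov and O. Weinstein. From information to exact communication. \emph{Proc. 45th ACM STOC} (2013), 151--160.

\bibitem{CLMO} A.~M. Childs, D. Leung, L. Man\v{c}inska and M. Ozols. Interpolatability distinguishes LOCC from separable von Neumann measurements. \emph{J. Math. Phys.} 54 (2013), 112204. arXiv:1306.5992.

\bibitem{CCL} E. Chitambar, W. Cui and H.-K. Lo. Increasing entanglement monotones by separable operations. \emph{Phys. Rev. Lett.} 108 (2012), 240504.

\bibitem{CLMOW} E. Chitambar, D. Leung, L. Man\v{c}inska, M. Ozols and A. Winter. Everything you always wanted to know about LOCC (but were afraid to ask). \emph{Comm. Math. Phys.} 328 (2014), 303--326. arXiv:1210.4583.

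\bibitem{Co1} S.~M. Cohen. Local approximation of multipartite quantum measurements. arXiv:1912.02330.

\bibitem{Co2} S.~M. Cohen. Local approximation for perfect discrimination of quantum states. arXiv:2207.03573.

\bibitem{Co3} S.~M. Cohen. Asymptotic implementation of multipartite quantum channels and other quantum instruments using local operations and classical communication. arXiv:2310.05362.

\bibitem{DT} L. Di\'osi and A. Tilloy. On GKLS dynamics for local operations and classical communication. \emph{Open Syst. Inf. Dyn.} 24 (2017), 1740020.

\bibitem{ENJ} N. El Karoui, D.~H. Nguyen and M. Jeanblanc-Picqu\'e. Compactification methods in the control of degenerate diffusions: existence of an optimal control. \emph{Stochastics} 20 (1987), 169--219.

\bibitem{FL} B. Fortescue and H.-K. Lo. Random bipartite entanglement from W and W-like states. \emph{Phys. Rev. Lett.} 98 (2007), 260501.

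\bibitem{FLM} H. Fu, D. Leung and L. Man\v{c}inska. When asymptotic LOCC offers no advantage over finite LOCC. arXiv:1312.5350.

\bibitem{KKB} M. Kleinmann, H. Kampermann and D. Bru{\ss}. Asymptotically perfect discrimination in the local-operation-and-classical-communication paradigm. \emph{Phys. Rev. A} 84 (2011), 042326.

\bibitem{KTYI} M. Koashi, F. Takenaga, T. Yamamoto and N. Imoto. Quantum nonlocality without entanglement in a pair of qubits. arXiv:0709.3196.

\bibitem{OB1} O. Oreshkov and T.~A. Brun. Weak measurements are universal. \emph{Phys. Rev. Lett.} 95 (2005), 110409.

\bibitem{OB2} O. Oreshkov and T.~A. Brun. Infinitesimal local operations and differential conditions for entanglement monotones. \emph{Phys. Rev. A} 73 (2006), 042314.

\bibitem{Pel} C. Pellegrini. Markov chains approximation of jump-diffusion quantum trajectories. arXiv preprint, March 2008.

\bibitem{Ts} B. Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7 (1997), 1096--1142.

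\bibitem{WSHV} J. Walgate, A.~J. Short, L. Hardy and V. Vedral. Local distinguishability of multipartite orthogonal quantum states. \emph{Phys. Rev. Lett.} 85 (2000), 4972--4975.

\bibitem{Wes} J. Weso{\l}owski. A martingale characterization of the Wiener process. \emph{Statist. Probab. Lett.} 10 (1990), 213--215.

\end{thebibliography}

\end{document}
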